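# Separating redundancy beyond uniform sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsunoda, Fujiwara, Ando and Vandendriessche bounded the $l$-separating redundancy $s_l(C)$ of an $[n,k,d]_q$ code by sampling dual codewords uniformly. For fixed $q$ and $l$ and asymptotically good codes, their bound is about $(n-k)q^l$. We prove a bound for all linear codes that contains theirs as a special case. For codes of relative distance $\delta\le 1-1/q$, it lowers the base $q$ to $(1/q+\delta)^{-1}$, and a second construction does better when $\delta$ is small. For asymptotically good codes over a fixed field, the gain over the earlier general bounds is exponential in $l$, for every $l<d$. We also determine $s_l$ for almost all linear codes, up to a factor $1+o(1)$ for fixed $l$ and to exponential order for all $l<d$. This yields the exact exponent of the stopping redundancy of random linear codes.

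## 1. Introduction

Let $C$ be an $[n,k,d]_q$ code over $\mathbb F=\mathbb F_q$. Put $r=n-k$ and $D=C^\perp$, and assume throughout that $1\le l\le\min\{d,r\}-1$. For $S\subseteq[n]$, let $D_S$ be the space of words of $D$ that vanish on $S$. If $|S|=l$, then $\dim D_S=r-l$.

A matrix with rows in $D$ is an *$l$-separating parity-check matrix* if and only if, for every $l$-set $S$, its rows that lie in $D_S$ span $D_S$ [2, Lemma III.6]. The *separating redundancy* $s_l(C)$, introduced by Abdel-Ghaffar and Weber [1], is the least number of rows of such a matrix.

### 1.1 Previous results

Given $\pi=(\pi_1,\dots,\pi_{r-l})\in[0,1]^{r-l}$, let $X_t$ be the Markov chain that starts at $r-l$, moves from $j\ge1$ to $j-1$ with probability $\pi_j$, and otherwise stays put. Define
$$\Psi(\pi)=\min_{t\ge1}\Big\{t+\Big\lfloor\tbinom nl\,\mathbb EX_t\Big\rfloor\Big\}.$$
The main theorem of Tsunoda, Fujiwara, Ando and Vandendriessche [2, Theorem III.3] is
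$$s_l(C)\le\Psi(\pi^0),\qquad \pi^0_j=q^{-l}(1-q^{-j}).\tag{1}$$
The other general upper bounds are:

- two small refinements of (1) [2, Theorems III.8 and III.9], and an earlier uniform counting bound [1];
- the bound $\sum_{i=1}^{l+1}\binom ri(q-1)^{i-1}$ [1];
- the bound $\min\{rK,(r-\mu)K+(\mu-l)\binom nl\}$, where $\mu=\min\{d,r\}-1$ and $K$ is the least number of $\mu$-sets covering all $l$-subsets of $[n]$ [1], [2, Corollary III.11].

To my knowledge these remain the best general upper bounds. Other work treats particular families of codes [3, 4].

A uniform dual word vanishes on a given $l$-set with probability $q^{-l}$, a block covers at most $\binom{d-1}l$ such sets, and each set needs $r-l$ rows. Also, the sum in the second item is at least $(r-l)q^l$. Hence, for fixed $q$ and $k,d=\Omega(n)$, all these bounds are at least $(1-o(1))B_l$, where
$$B_l=(r-l)\min\Big\{q^l,\ \tbinom nl\big/\tbinom{d-1}l\Big\}.$$

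The general lower bound, where $d^\perp$ is the dual distance, is
$$s_l(C)\ge(r-l)\tbinom nl\big/\tbinom{n-d^\perp}l.\tag{2}$$
It is due to [1] and was sharpened by rounding in [2].

The *stopping redundancy* $\rho(C)$ [5] is the least number of rows of a parity-check matrix in which every nonempty set of fewer than $d$ columns contains a row of weight one. It satisfies $\rho(C)\le s_{d-1}(C)$ [1]. For asymptotically good codes, Han and Siegel [6] proved $\rho(C)=O(q^d)$. See [7] for refinements of their uniform sampling argument.

### 1.2 New results

Put $g_J=\sum_{i=0}^J\lceil d/q^i\rceil$, $L=\ln\big(2\binom nl\big)$ and $x_+=\max\{x,0\}$.

**Theorem 1.** For every code, every integer $J\ge0$ and all $\theta,\varepsilon\in[0,1]$, we have $s_l(C)\le\Psi(\pi)$, where
$$\pi_j=\Big(\frac{1+(q-1)(1-\varepsilon)\theta}q\Big)^l\Pr\big[\mathrm{Bin}(n-l,\theta)<g_J-l\big]\ \mathbb E\big[1-q^{-(\mathrm{Bin}(j+J,\varepsilon)-J)_+}\big].\tag{3}$$
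Moreover, with $\beta_J=\frac1q+\frac{q-1}q\min\big\{1,\frac{g_J-1-l}{n-l}\big\}$,
$$s_l(C)\le\Big\lceil4\Big(e+\frac{el}{J+1}\Big)^{J+1}\big(\sqrt r+\sqrt{2L}\big)^2\beta_J^{-l}\Big\rceil.\tag{4}$$

The choice $(J,\theta,\varepsilon)=(0,0,1)$ gives exactly (1), so Theorem 1 is never weaker than (1). For a $[1024,56,256]_2$ code and $l=100$, bound (1) exceeds $10^{33}$, while (4) with $J=2$ is below $2\cdot10^{26}$.

Below, $o(l)$ denotes $l$ times a quantity that tends to $0$ as $n\to\infty$, uniformly in $l$. In particular, **for fixed $l$ the factor $e^{o(l)}$ is $1+o(1)$.**

**Theorem 2.** Fix $c>0$. Uniformly in $q$, $C$ and $l$,
$$s_l(C)\le r\,\beta^{-l}e^{o(l)}$$
in each of the following cases.

(a) $d-(1-1/q)l\ge cn$ and $\beta=\min\big\{1,\frac{n/q+d-l}{n-l}\big\}$.

(b) $d-3l\ge cn$ and $\beta=\sigma_q\big(\frac{d-3l}{2n}\big)$, where $\sigma_q(\tau)=\frac1q\big(\sqrt{1-\tau}+\sqrt{(q-1)\tau}\big)^2$.

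For fixed $q$ and $d=\Omega(n)$, case (a) covers every $l<d$. In particular, asymptotically good codes satisfy $\rho(C)\le\big(q(1-d/n)\big)^de^{o(n)}$.

**Corollary 3.**

(i) For fixed $q$ and $c>0$ there is $c'>0$ with the following property. For large $n$, every code with $k\ge2$ and $d\ge cn$ satisfies $s_l(C)\le e^{-c'l}B_l$ for every $l$.

(ii) MDS codes with $r=\Omega(n)$ satisfy $s_l(C)=r(n/r)^le^{o(l)}$ whenever $l=o(n)$.

Let $H_q:[0,1-1/q]\to[0,1]$ be the $q$-ary entropy function, and define
$$w_l=(n-l)H_q^{-1}\Big(\frac k{n-l}\Big),\qquad Q_l(w)=\prod_{i=0}^{l-1}\frac{n-i}{n-w-i}.$$

**Theorem 4.** Fix $q$ and $R\in(0,1)$, and let $C$ be a uniformly random $[n,\lfloor Rn\rfloor]_q$ code. With probability $1-o(1)$, simultaneously for all $1\le l<d$,
$$s_l(C)=r\,Q_l(w_l)\,e^{o(l)}.$$
In particular, $s_l(C)=(1+o(1))\,r\,(1-H_q^{-1}(R))^{-l}$ for fixed $l$. Moreover, with $\delta=H_q^{-1}(1-R)$,
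$$\frac1n\log_q\rho(C)\to H_q\Big((1-\delta)H_q^{-1}\Big(\frac R{1-\delta}\Big)\Big)-R\quad\text{in probability.}$$

For binary codes of rate $1/2$ and relative distance $H_2^{-1}(1/2)\approx0.11$, the results compare as follows.

| | $s_l/r$ for fixed $l$ | $\frac1n\log_2\rho$ |
|---|---|---|
| Previous upper bounds | $2^l$ | $0.110$ |
| Theorem 2 (upper bound for every such code) | $1.374^l$ | $0.092$ |
| Theorem 4 (true value for random codes) | $1.124^l$ | $0.021$ |

We do not determine the best $\beta$ valid for all codes of a given relative distance $\delta$. For fixed $q$ and $l$ and small $\delta$, Theorem 2(b) gives $\beta=1/q+\Theta(\sqrt\delta)$. Theorem 4 shows that no general bound can do better than $1/q+O(\sqrt{\delta\log(1/\delta)})$. In particular, the base $q$ cannot be lowered without a hypothesis on the distance.

**Sources of ideas.** We keep the sample-and-repair framework of [2] and change the distribution of the rows. Forcing zeros on a random set goes back to Prange [8]. Weighting codewords by the square of a low-degree polynomial comes from Tietäväinen's covering radius bound [9] and from decoded quantum interferometry [10, 11], where $\sigma_q$ appears as the "semicircle law". Those methods produce words of low weight. The additional task here is to show that the biased samples span every $D_S$ with almost no waste. Lemma 6 uses the linear independence argument of Zyablov and Pinsker [12].

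## 2. Sampling from an arbitrary distribution

Write $|x|$ for Hamming weight, $\bar S=[n]\setminus S$, and $\mathbb F^A$ for the space of words supported in $A$.

For an $l$-set $S$, regard $D_S$ as a subspace of $\mathbb F^{\bar S}$. Its dual there is the punctured code $C^S$. Puncturing is injective on $C$, and $C^S$ has minimum distance at least $d-l$. If $W\le D_S$ has codimension $j$, its dual $C'\le\mathbb F^{\bar S}$ contains $C^S$ with codimension $j$.

An *information set* of a space of words is a set of coordinates onto which the space projects bijectively. By the Griesmer bound, every $(J+1)$-dimensional subcode of $C$ has support of size at least $g_J$.

For a probability distribution $\nu$ on $D$, let $\nu_j$ be the minimum of $\nu(D_S\setminus W)$ over all $l$-sets $S$ and all $W\le D_S$ of codimension $j$. It is nondecreasing in $j$.

**Lemma 5.**

(a) If $\nu_j\ge\pi_j$ for all $j$, then $s_l(C)\le\Psi(\pi)$.

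(b) If $\nu_1\ge p>0$, then $s_l(C)\le\lceil(\sqrt r+\sqrt{2L})^2/p\rceil$.

(c) Fix $c,\gamma>0$ and an integer $j_0\ge1$. Suppose that $r\ge cn$, $0<p\le1$, $\nu_1\ge\gamma p$, and $\nu_j\ge p$ for $j\ge j_0$. Then $s_l(C)\le(r/p)e^{o(l)}$.

*Proof.* Sample rows independently from $\nu$. The *deficiency* of $S$ is the codimension in $D_S$ of the span of the sampled rows that lie in $D_S$. When it equals $j\ge1$, the next row lowers it by one with conditional probability at least $\nu_j$.

(a) Couple the deficiency with $X_t$ so that, whenever the two are equal, the deficiency drops if $X_t$ does. The deficiency then never exceeds $X_t$. Hence some choice of $t$ rows has total deficiency at most $\lfloor\binom nl\mathbb EX_t\rfloor$. That many additional rows complete the matrix.

(b) If $a>0$ and $tp\ge(\sqrt a+\sqrt{2L})^2$, the Chernoff bound gives
$$\Pr[\mathrm{Bin}(t,p)<a]\le e^{-(tp-a)^2/(2tp)}<e^{-L}.\tag{5}$$
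Take $a=r$ and apply a union bound over $S$.

(c) By (5), the first $\lceil(\sqrt r+\sqrt{2L})^2/p\rceil$ rows bring the deficiency of $S$ below $j_0$, except with probability less than $e^{-L}$. The next $\lceil(\sqrt{j_0}+\sqrt{2L})^2/(\gamma p)\rceil$ rows bring it to zero, with the same failure bound. As $2\binom nle^{-L}=1$, all sets $S$ succeed with positive probability. Since $L\le2l\ln n$, the number of rows is $(r/p)\big(1+O(l\sqrt{\ln n/n})\big)$. ∎

## 3. Forcing zeros

### Proof of Theorem 1

Put each coordinate into a set $T$ independently with probability $\theta$. Obtain $A$ by deleting each element of $T$ independently with probability $\varepsilon$. Let $h$ be uniform in $D_A$, and let $\nu$ be its law. We show that $\nu_j\ge\pi_j$.

Fix $S$ and $W\le D_S$ of codimension $j$, with dual $C'$. Put $A'=A\setminus S$ and $T'=T\setminus S$. Let $\Delta$ be the codimension of $W\cap D_{A\cup S}$ in $D_{A\cup S}$. Then
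$$\Pr[h\in D_S\setminus W\mid T,A]=\frac{|D_{A\cup S}|}{|D_A|}(1-q^{-\Delta})\ge q^{-|S\setminus A|}(1-q^{-\Delta}).$$
The variable $\Delta$ depends only on $A'$, so the last two factors are independent. The expectation of $q^{-|S\setminus A|}$ is the first factor of (3).

Taking duals in $\mathbb F^{\bar S}$ gives
$$\Delta=\dim(C'+\mathbb F^{A'})-\dim(C^S+\mathbb F^{A'})\ge j-\dim(C'\cap\mathbb F^{A'}).$$

The event $|T'|<g_J-l$ has probability equal to the second factor of (3). Condition on such a $T'$. The words of $C^S\cap\mathbb F^{T'}$ come from words of $C$ supported in $S\cup T'$. By the Griesmer bound, this space has dimension at most $J$. Hence $C'\cap\mathbb F^{T'}$ has an information set $I\subseteq T'$ with $|I|\le j+J$.

It follows that $\dim(C'\cap\mathbb F^{A'})\le|I\cap A'|$, which is stochastically at most $\mathrm{Bin}(j+J,1-\varepsilon)$. Since $\Delta\ge0$, the variable $\Delta$ stochastically dominates $(\mathrm{Bin}(j+J,\varepsilon)-J)_+$. This gives the third factor of (3), and Lemma 5(a) applies.

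For (4), take
$$\theta=\min\Big\{1,\frac{g_J-1-l}{n-l}\Big\},\qquad\varepsilon=\frac{J+1}{l+J+1}.$$
The first factor of $\pi_1$ is at least $(1-\varepsilon)^l\beta_J^l\ge e^{-(J+1)}\beta_J^l$. The second is at least $1/2$, because an integer mean of a binomial variable is also a median. The third is at least $\varepsilon^{J+1}/2$. Apply Lemma 5(b). ∎

### Proof of Theorem 2(a)

Put $b=\frac q{q-1}d-l$ and $\theta^*=\min\{1,b/(n-l)\}$. Then $b\ge cn$ and $\beta=\frac1q+\frac{q-1}q\theta^*$.

Fix a small $\varepsilon>0$, and choose $J$ with $2^{-J}\le\varepsilon c$. Then
$$g_J-l\ge b-2^{-J}n\ge(1-\varepsilon)b.$$
Use the distribution above with $\theta=(1-2\varepsilon)\theta^*$. The three factors of (3) are bounded as follows, uniformly in $q$.

- The first is at least $(1-3\varepsilon)^l\beta^l$.
- The second is $1-o(1)$ by Chebyshev's inequality, since the mean is at most $(1-2\varepsilon)b$ and the variance is at most $n$.
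- The third is at least $\varepsilon^{J+1}/2$ for all $j$, and at least $1-\varepsilon$ for $j\ge j_0(\varepsilon,J)$.

As $r\ge d-1\ge cn-1$, Lemma 5(c) gives $s_l(C)\le r\beta^{-l}e^{O(\varepsilon l)}$ for large $n$, with an absolute implied constant. Let $\varepsilon\to0$. ∎

### Proof of Corollary 3

(i) The Griesmer bound gives $n\ge g_1+k-2$. Hence $d/n\le q/(q+1)$ and $r-l\ge d/q-1$. In particular, $r=(r-l)e^{o(l)}$.

In Theorem 2(a) we have $\beta\ge(1+c)/q$. This gives the required gain over $(r-l)q^l$, and it remains to compare with the second term of $B_l$.

If $l\le n/(2q)$, then $\beta\ge\min\{1,\frac dn+\frac1{2q}\}\ge(1+\frac1{2q})\frac dn$. This suffices, because $\binom nl/\binom{d-1}l\ge(n/d)^l$.

If $l>n/(2q)$, put $g=g_1-1$ and use (3) with $J=1$, $\theta=g/n$ and $\varepsilon=1/n$. We have
$$\theta^l\Pr[\mathrm{Bin}(n-l,\theta)=g-l]=\Pr[\mathrm{Bin}(n,\theta)=g]\frac{\binom gl}{\binom nl}\ge\frac{\binom gl}{(n+1)\binom nl}.$$
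Lemma 5(b) therefore gives $s_l(C)\le n^{O(1)}\binom nl/\binom gl$. This suffices, because $\binom gl\ge(1+1/q)^l\binom{d-1}l$ and $l=\Omega(n)$.

(ii) Here $d=r+1$ and $d^\perp=k+1$. Bound (2) gives $s_l(C)\ge(r-l)(n/r)^l$. Theorem 2(a) applies with $\beta\ge(r-l)/n$ and gives the matching upper bound. ∎

## 4. Polynomial weights: proof of Theorem 2(b)

Fix a nontrivial additive character $\psi$ of $\mathbb F$, and expand functions as $f(x)=\sum_y\hat f(y)\psi(y\cdot x)$. The average of $f$ over a subspace $U$ is $\sum_{y\in U^\perp}\hat f(y)$.

Fix a small $\varepsilon>0$. Let $\mathcal N$ be the averaging operator that resamples each coordinate uniformly, independently with probability $\varepsilon$. It multiplies $\hat f(y)$ by $(1-\varepsilon)^{|y|}$.

**The distribution.** Put $\tau=(1-\varepsilon)\frac{d-3l}{2n}$ and $t=\lfloor(d-l-1)/2\rfloor$. Let $a(0)=\sqrt{1-\tau}$, and let $a(\xi)=\sqrt{\tau/(q-1)}$ for $\xi\ne0$. Define
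$$P(x)=\sum_{|y|\le t}\Big(\prod_{i=1}^na(y_i)\Big)\psi(y\cdot x),\qquad f=P^2.$$
The function $P$ is real, so $f\ge0$. The coefficients $\hat f(y)$ are nonnegative and vanish for $|y|\ge d-l$. Also $0<\hat f(0)\le1$, by Parseval's identity. The average of $\mathcal Nf$ over $D$ is therefore $\hat f(0)$, and
$$\nu(h)=\frac{\mathcal Nf(h)}{|D|\,\hat f(0)}$$
is a probability distribution on $D$.

**Restriction to $D_S$.** Fix $S$. Let $P_S$ and $f_S$ be the restrictions of $P$ and $f$ to $\mathbb F^{\bar S}$, and put $\zeta=\hat f_S(0)$. Again $f_S\ge0$, and $\hat f_S$ is nonnegative and vanishes at weights at least $d-l$. Thus both $f_S$ and $\mathcal Nf_S$ have average $\zeta$ over $D_S$.

For $y\in\mathbb F^{\bar S}$ with $|y|\le t-l$, we have $\hat P_S(y)=\big(\sum_\xi a(\xi)\big)^l\prod_{i\in\bar S}a(y_i)$. Since $t-l\ge(d-3l)/2-1$, Parseval's identity and Chebyshev's inequality give
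$$\zeta\ge(q\sigma_q(\tau))^l\Pr[\mathrm{Bin}(n-l,\tau)\le t-l]=(1-o(1))(q\sigma_q(\tau))^l.\tag{6}$$

For every coset $y_0+C^S$, nonnegativity of $f_S$ gives
$$\sum_{y\in y_0+C^S}\hat f_S(y)=\mathbb E_{x\in D_S}\big[f_S(x)\psi(-y_0\cdot x)\big]\le\zeta.\tag{7}$$

Let $W\le D_S$ have codimension $j$ and dual $C'$. Write $|u|$ for the minimum weight in a coset $u$, and put
$$\Lambda=q^{-j}\sum_{u\in C'/C^S}(1-\varepsilon)^{|u|}.$$
By (7) and $\hat f_S\ge0$,
$$\sum_{x\in W}\mathcal Nf_S(x)=|W|\sum_{y\in C'}(1-\varepsilon)^{|y|}\hat f_S(y)\le|D_S|\,\zeta\Lambda.$$

On $\mathbb F^{\bar S}$ we have $\mathcal Nf\ge(1-\varepsilon)^l\mathcal Nf_S$, by keeping only the event that no coordinate of $S$ is resampled. Also $\sigma_q(\tau)\ge(1-\varepsilon)\beta$. Combining these facts with (6),
$$\nu(D_S\setminus W)\ge(1-\varepsilon)^lq^{-l}\zeta(1-\Lambda)\ge(1-o(1))(1-\varepsilon)^{2l}\beta^l(1-\Lambda).\tag{8}$$

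**Bounding $\Lambda$.** Nonzero cosets have weight at least one, so $1-\Lambda\ge\varepsilon/2$ for every $j\ge1$.

Choose an integer $w$ with $(1-\varepsilon)^w\le\varepsilon$. Then choose $j_0$ with $\Pr[\mathrm{Bin}(j_0,1/2)\le w]\le\varepsilon$. Suppose that $j=j_0$ and that $n$ is large enough for $(j_0+1)w<d-l$.

The words of $C'$ of weight at most $w$ span a space of dimension at most $j_0$. Otherwise, $j_0+1$ independent such words would have a nonzero linear combination in $C^S$, of weight less than $d-l$.

Projection onto an information set of this span shows that the number of these words is at most the size of a Hamming ball of radius $w$ in $\mathbb F^{j_0}$. That size is
$$q^{j_0}\Pr[\mathrm{Bin}(j_0,1-1/q)\le w]\le\varepsilon q^{j_0}.$$
So at most an $\varepsilon$-fraction of the cosets have weight at most $w$, and $\Lambda\le2\varepsilon$.

Now (8) and Lemma 5(c) give $s_l(C)\le r\beta^{-l}e^{O(\varepsilon l)}$ for large $n$, uniformly in $q$. Let $\varepsilon\to0$. ∎

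## 5. Random codes: proof of Theorem 4

Let $G$ be a uniformly random $k\times n$ matrix, let $C$ be its row space, and let $D=\ker G$. With high probability (whp) $G$ has rank $k$, and conditionally on this $C$ is uniform. It is classical that $d=(\delta+o(1))n$ whp [13].

Concavity of $H_q$ gives $\delta<1-R$. Fix $\lambda\in(\delta,1-R)$. We make all probabilistic estimates for $1\le l\le\lambda n$, a range that whp contains every $l<d$.

Put $N=n-l$. Then $r-l=\Omega(n)$, and $k/N$ stays in a compact subinterval of $(0,1)$. A Hamming ball of radius $v\le(1-1/q)N$ in $\mathbb F^N$ has $q^{NH_q(v/N)+O(\log n)}$ elements.

Fix a small $\varepsilon>0$. Constants implied in $O(\varepsilon n)$ and $O(\varepsilon l)$ depend only on $q$ and $R$. Other constants may depend on $\varepsilon$. Since $N-w_l\ge N/q$,
$$Q_l\big(w_l+O(\varepsilon n)\big)=Q_l(w_l)e^{O(\varepsilon l)}.\tag{9}$$
For integers $0\le i\le N$ we also have
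$$Q_l(i)=\tbinom nl\big/\tbinom{n-i}l=\tbinom ni\big/\tbinom Ni.\tag{10}$$

### 5.1 Lower bound

Call an $l$-set $S$ *bad* if $D_S$ contains a nonzero word of weight at most $w_l-\varepsilon n$. Each nonzero word lies in $D$ with probability $q^{-k}$, so a given $S$ is bad with probability $e^{-\Omega(n)}$. By Markov's inequality, whp the fraction of bad $l$-sets is at most $n^{-2}$ for every $l$.

Each set that is not bad needs $r-l$ nonzero rows vanishing on it, and these rows have weight greater than $w_l-\varepsilon n$. Such a row vanishes on at most a $1/Q_l(w_l-\varepsilon n)$ fraction of all $l$-sets. Double counting and (9) give
$$s_l(C)\ge(1-n^{-2})(r-l)Q_l(w_l-\varepsilon n)\ge rQ_l(w_l)e^{-O(\varepsilon l)}.$$

### 5.2 Upper bound

We must control exponentially many pairs $(S,W)$. The following lemma has a small enough failure probability for this.

**Lemma 6.** Let $\Gamma$ be a uniformly random $k\times b$ matrix. Fix $\mathcal B\subseteq\mathbb F^b$, $\mathcal E\subseteq\mathbb F^k$ and an integer $t\ge1$. Put $\mu=\max\{1,|\mathcal B||\mathcal E|q^{-k}\}$. Then
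$$\Pr\big[\,|\{x\in\mathcal B:\Gamma x\in\mathcal E\}|\ge2q^t\mu\,\big]\le q^{-t^2}.$$

*Proof.* A set of at least $2q^t\mu$ vectors contains at least $(q^t\mu)^t$ linearly independent ordered $t$-tuples. The images under $\Gamma$ of linearly independent vectors are independent and uniform. So the expected number of independent $t$-tuples from $\mathcal B$ that are mapped into $\mathcal E$ is at most $\mu^t$. Apply Markov's inequality. ∎

Choose $j_0$ with $(1-\varepsilon/2)^{j_0}\le\varepsilon$. Put
$$\eta=\min\Big\{\varepsilon,\frac\delta{4q(j_0+2)}\Big\},\qquad m=\lceil\varepsilon n\rceil,\qquad m'=\lfloor\eta n\rfloor.$$
Then whp
$$2(j_0+2)m'<d/q.\tag{11}$$

**Step 1: the distribution.** Given an $l$-set $S$, choose a uniformly random pair of disjoint sets $A,Z\subseteq\bar S$ with $|A|=m'$ and $|Z|=m$. Given these sets, choose independently:

- $x_1$ uniform in the smallest Hamming ball about $0$ in $\mathbb F^{\bar S\setminus A}$ that has at least $q^k$ elements;
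- $x_2$ uniform in $\mathbb F^Z$;
- $x_3$ uniform in $\mathbb F^A$.

Put $x=x_1+x_2+x_3$. Then $|x|\le w$ for an integer $w=w_l+O(\varepsilon n)$.

The law of $x$ is invariant under permutations of $\bar S$ and nonzero scalings of coordinates. Hence $\Pr[x=h]=\phi(|h|)$ for $h\in\mathbb F^{\bar S}$, where $\phi$ depends on $l$ but not on $S$. Set $\phi(i)=0$ for $i>w$. Given $A$, $Z$ and $x_2$, the vector $x$ is uniform on at least $q^{k+m'}$ words, so $\phi\le q^{-k-m'}$.

Define
$$\Phi=\sum_{0\ne h\in D}\phi(|h|),\qquad\nu(h)=\phi(|h|)/\Phi\quad(0\ne h\in D).$$
Step 4 will show in particular that $\Phi>0$.

By (10),
$$\sum_{h\in\mathbb F^n}\phi(|h|)=\sum_i\Pr[|x|=i]\,Q_l(i)\le Q_l(w).$$
For non-proportional nonzero words $h$, the events $h\in D$ are pairwise independent. Therefore $\mathbb E\Phi\le q^{-k}Q_l(w)$ and $\operatorname{Var}\Phi\le q^{1-2k-m'}Q_l(w)$. By Chebyshev's inequality, whp $\Phi\le(1+\varepsilon)q^{-k}Q_l(w)$ for every $l$. In that case, for all $S$ and $W\le D_S$,
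$$\nu(D_S\setminus W)\ge\frac{q^k\Pr[x\in D_S\setminus W]}{(1+\varepsilon)Q_l(w)}.\tag{12}$$
Here and below, probabilities involving $x$ are taken with $G$ fixed.

**Step 2: two typical properties of $G$.** Consider all tuples $(S,A,j,Y,V)$ in which $j\in\{1,j_0\}$, $Y$ is a $j\times N$ matrix, and $V\le\mathbb F^{k+j}$ has dimension at most $j+1$. There are $e^{O(n)}$ such tuples.

For each tuple, let $M$ be the matrix obtained by restricting $G$ to $\bar S$ and appending the rows of $Y$. For $s\in\mathbb F^{k+j}$, define
$$f(s)=q^{k+j}\Pr[M(x_1+x_2)=s\mid A],$$
$$f_V(s)=|V|\Pr[M(x_1+x_2)-s\in V^\perp\mid A].$$
Let $\mathcal E$ be the set of $u\in\mathbb F^k$ such that $|f(u,b)-f_V(u,b)|>1/n$ for some $b\in\mathbb F^j$. The set $\mathcal E$ does not depend on the columns of $G$ indexed by $A$.

We apply Lemma 6 twice, with $t=\lceil n^{2/3}\rceil$. First apply it to the ball defining $x_1$ and each singleton in $\mathbb F^k$. Then, conditionally on the columns outside $A$, apply it to $\mathbb F^A$ and $-\mathcal E$. Since $e^{O(n)}q^{-t^2}\to0$, whp every tuple satisfies
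$$\max_u\Pr[Gx_1=u\mid A]\le2q^{t-k},\tag{13}$$
$$\Pr[-Gx_3\in\mathcal E\mid A]\le2q^t\max\{q^{-m'},q^{-k}|\mathcal E|\}.\tag{14}$$
From now on, fix $G$ with all the high-probability properties above.

**Step 3: reduction to boundedly many linear forms.** Let $l<d$, and let $W\le D_S$ have codimension $j\in\{1,j_0\}$. Choose $Y$ so that the rows of $M$ form a basis of the dual $C'$ of $W$. Then $x\in D_S\setminus W$ if and only if $Mx=(0,b)$ for some $b\ne0$.

Let $V$ be the span of all $a\in\mathbb F^{k+j}$ with $|aM|\le2m'$. We claim that $\dim V\le j+1$. Otherwise, some $j+2$ independent words of $C'$, each of weight at most $2m'$, span a space meeting $C^S$ in dimension at least two. By (11), $C$ then has a two-dimensional subcode with support of size at most
$$l+2(j+2)m'<d+d/q.$$
This contradicts the Griesmer bound. So Step 2 applies to this $Y$ and $V$, for every $A$.

Condition on $A$. Fourier inversion gives
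$$f(s)=\sum_a\mathbb E\psi(aMx_1)\ \mathbb E\psi(aMx_2)\ \psi(-a\cdot s),$$
and $f_V$ is the same sum restricted to $a\in V$.

If $a\notin V$, then $aM$ has more than $m'$ nonzero entries outside $A$. The quantity $\mathbb E\psi(aMx_2)$ is the probability that $Z$ misses all of them, which is at most $e^{-mm'/n}$. Parseval's identity and (13) give
$$q^{-k-j}\sum_s|f(s)-f_V(s)|^2\le e^{-2mm'/n}q^{k+j}\sum_s\Pr[Mx_1=s\mid A]^2\le2q^{t+j}e^{-2mm'/n}.$$
The right side is $e^{-\Omega(n)}$. Hence $q^{-k}|\mathcal E|\le e^{-\Omega(n)}$, and (14) gives $\Pr[-Gx_3\in\mathcal E\mid A]=o(1)$.

Now evaluate $f$ and $f_V$ at $(0,b)-Mx_3$. They differ by at most $1/n$ unless $-Gx_3\in\mathcal E$. Moreover, $f\ge0$ and $f_V\le q^{j+1}$ everywhere. Averaging over $x_3$ and then over $A$ gives
$$q^{k+j}\Pr[Mx=(0,b)]\ge\kappa(b)-o(1),\tag{15}$$
where
$$\kappa(b)=|V|\Pr[Mx-(0,b)\in V^\perp].$$
The error term is uniform in $l$, $S$, $W$ and $b$.

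**Step 4: estimating $\kappa$.** Let $I$ be an information set of $\{aM:a\in V\}$, so that $|I|=\dim V$. The set $Z$ is a uniform $m$-subset of $\bar S$. Given $Z$ and the coordinates of $x$ outside $I\cap Z$, the coordinates of $x$ in $I\cap Z$ are uniform. Distinct values of these coordinates give distinct cosets $Mx+V^\perp$, and there are $|V|$ cosets in all. Therefore
$$\Pr[I\subseteq Z]\le\kappa(b)\le q^{|I|}\,\mathbb Eq^{-|I\cap Z|}.\tag{16}$$

If $j=1$, then $|I|\le2$, so $\kappa(b)\ge\varepsilon^2-o(1)$. Summing (15) over $b\ne0$ gives, for large $n$,
$$q^k\Pr[x\in D_S\setminus W]\ge\varepsilon^2/3.\tag{17}$$

Now let $j=j_0$ and $l\le d/2$. By (11), each word $aM$ with $a\in V$ has weight at most $2(j+1)m'<d-l$. No nonzero such word lies in $C^S$, so $V\cap(\mathbb F^k\times\{0\})=\{0\}$. It follows that $|I|\le j$, and that the vectors $(0,b)$ meet all cosets of $V^\perp$ equally often. Hence $\sum_b\kappa(b)=q^j$.

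Since $|I|$ is bounded and $m/N\ge\varepsilon$, inequality (16) gives
$$q^{-j}\kappa(0)\le q^{|I|-j}(1-\varepsilon/2)^{|I|}+o(1)\le(1-\varepsilon/2)^j+o(1)\le\varepsilon+o(1).$$
Summing (15) over $b\ne0$ now gives, for large $n$,
$$q^k\Pr[x\in D_S\setminus W]\ge1-2\varepsilon.\tag{18}$$

**Step 5: conclusion.** For $l\le d/2$, inequalities (12), (17) and (18) allow us to apply Lemma 5(c) with
$$p=\frac{1-2\varepsilon}{(1+\varepsilon)Q_l(w)},\qquad\gamma=\frac{\varepsilon^2}3.$$
For $l>d/2$, use (12), (17) and Lemma 5(b). As $L=O(r)$, this gives $s_l(C)=O(rQ_l(w))$, and a constant factor is $e^{o(l)}$ in this range.

In both cases, (9) yields $s_l(C)\le rQ_l(w_l)e^{O(\varepsilon l)}$. Since $\varepsilon$ is arbitrary, this and Section 5.1 prove the formula for $s_l(C)$.

### 5.3 Stopping redundancy

The upper bound follows from $\rho(C)\le s_{d-1}(C)$.

For the lower bound, take $l=d-2$ in Section 5.1. At least half of the $(d-1)$-sets contain no bad $l$-set. Each of these needs a row with exactly one nonzero entry on it. That row vanishes on an $l$-set that is not bad, so its weight exceeds $w_l-\varepsilon n$. By a union bound over $l$-subsets, one such row serves at most an $n/Q_l(w_l-\varepsilon n)$ fraction of the $(d-1)$-sets. Hence
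$$\rho(C)\ge\frac{Q_l(w_l-\varepsilon n)}{2n}.$$

Finally, (10) and Stirling's formula give $\log_qQ_l(w_l)=nH_q(w_l/n)-k+o(n)$. Substituting $l=(\delta+o(1))n$, using (9) and letting $\varepsilon\to0$ completes the proof. ∎
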